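\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\underline{u}}
\newcommand{\ou}{\overline{u}}

\begin{document}

\title[Slowly growing monotone solutions]
{Slowly growing monotone solutions of $-\Delta u=f(u)$ need not be one-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounded solutions of $-\Delta u=f(u)$ with $f\in C^1(\R)$ are one-dimensional if they are stable in $\R^2$ or monotone in $\R^3$. We show that in neither theorem can boundedness be replaced by a growth condition. For every $\omega(r)\to\infty$ we construct a real analytic $f$ and a monotone solution in $\R^3$ which satisfies $|u(X)|\leq\omega(|X|)$ and is not one-dimensional. There are also such solutions with $|u|<1$, for an $f$ which is real analytic in $(-1,1)$. Their limits give stable counterexamples in the plane. Finally, in $\R^8$ we obtain a monotone solution with bounded gradient and sublinear growth which is not one-dimensional, for a smooth and bounded $f$.
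\end{abstract}

\maketitle

\section{Introduction and main results}

We consider entire classical solutions $u:\R^N\to I$ of
\begin{equation}\label{eq}
-\Delta u=f(u),
\end{equation}
where $I$ is an open interval and $f\in C^1(I)$. We write $X=(x,z)\in\R^{N-1}\times\R$. A solution is \emph{monotone} if $u_z>0$, and \emph{one-dimensional} if it is a function of $e\cdot X$ for some unit vector $e$. It is \emph{stable} in an open set if
$$\int\left(|\nabla\xi|^2-f'(u)\xi^2\right)\geq0$$
for every $C^1$ function $\xi$ with compact support in that set. A monotone solution is stable, because $u_z$ is a positive solution of the linearized equation.

De Giorgi \cite{DG} conjectured that, for $f(u)=u-u^3$ and $N\leq8$, monotone solutions with values in $(-1,1)$ are one-dimensional. This was proved for $N=2$ by Ghoussoub and Gui \cite{GG} and for $N=3$ by Ambrosio and Cabr\'e \cite{AC}. Savin \cite{Sa} proved it for $N\leq8$ when $u\to\pm1$ as $z\to\pm\infty$, and del Pino, Kowalczyk and Wei \cite{DKW} found counterexamples for $N\geq9$. The case $N=4$ was recently settled in \cite{CFFFS,LLWWWW}, and a proof for $N\leq 8$ is presented in the preprint \cite{OA}.

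In low dimensions the form of the nonlinearity plays no role. For every $f\in C^1(\R)$:
\begin{itemize}
\item stable solutions in $\R^2$ which are bounded, or just have bounded gradient, are one-dimensional (see \cite{BCN,GG,FSV});
\item bounded monotone solutions in $\R^3$ are one-dimensional (Alberti, Ambrosio and Cabr\'e \cite{AAC}).
\end{itemize}
Some restriction on the size of $u$ is needed, as the harmonic functions $x_1^2-x_2^2$ and $z+x_1^2-x_2^2$ show. These examples grow quadratically, so they leave open whether the two theorems extend to solutions of slower growth, for instance sublinear or logarithmic. For $f\geq0$ there are strong results in this direction: Dupaigne and Farina \cite{DF} proved that stable solutions which are bounded only from below are constant if $N\leq10$. For radial solutions and arbitrary $f$, Villegas \cite{V1} proved that a nonconstant stable solution in $\R^n$, $2\leq n\leq9$, satisfies
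\begin{equation}\label{radial}
|u(x)|\geq c\,|x|^{\alpha_n}\ \mbox{ for large }|x|,\qquad \alpha_n:=2-\frac n2+\sqrt{n-1}>0,
\end{equation}
with $c>0$. In the plane this again means quadratic growth.

We settle the question for general $f$, in the negative: no growth condition which allows $u$ to be unbounded is sufficient. Even boundedness is not sufficient if $f$ is singular at the ends of the range of $u$. To our knowledge, no counterexample of subquadratic growth was known for either theorem.

\begin{theorem}\label{main}
\
\begin{enumerate}
\item[(i)] Let $\omega:[0,\infty)\to(0,\infty)$ be nondecreasing and unbounded. There exist a real analytic $f:\R\to\R$ and a monotone solution $u$ of \eqref{eq} in $\R^3$ which is not one-dimensional and satisfies
$$|u(x,z)|\leq\omega(|x|)\qquad\forall (x,z)\in\R^2\times\R.$$
\item[(ii)] There exist a real analytic $f:(-1,1)\to\R$ and a monotone solution $u:\R^3\to(-1,1)$ of \eqref{eq} which is not one-dimensional.
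\end{enumerate}
\end{theorem}

\begin{corollary}\label{plane}
For the nonlinearities of Theorem \ref{main} there are stable solutions $v$ of \eqref{eq} in $\R^2$ which are not one-dimensional, with $|v(x)|\leq\omega(|x|)$ in case {\rm(i)} and $|v|<1$ in case {\rm(ii)}.
\end{corollary}

These solutions have unbounded gradient. Since a gradient bound suffices in the plane, one may ask whether it suffices for monotone solutions in the whole range $N\leq8$ of De Giorgi's conjecture. It does not. Note that $\alpha_7=\sqrt6-3/2<1$.

\begin{theorem}\label{eight}
Let $\sqrt6-3/2<\alpha\leq1$. There exist $f\in C^\infty(\R)$, bounded together with each of its derivatives, and a monotone solution $u$ of \eqref{eq} in $\R^8$ which is not one-dimensional and satisfies, for some $\kappa>0$,
$$\nabla u\in L^\infty(\R^8),\qquad u(x,z)-\kappa|x|^\alpha\in L^\infty(\R^8).$$
\end{theorem}

By adding variables, all these examples extend to higher dimensions. They do not concern bounded solutions with $f\in C^1(\R)$, the setting of Dancer's conjecture \cite{LWWW}; see Remark 3.

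The main step is the construction of an ordered pair of barriers in the plane. Take a sequence of discs of growing radii, centered alternately on the two coordinate axes, each one tangent to the next. The solution is made positive on the discs of even index and negative on those of odd index. Each generation has its own transition layer, in its own range of values of $u$. This layer is trapped in the neck between the two discs of the next generation. The next layer must therefore carry much more energy, but its \emph{amplitude} can be as small as we like, and so the growth of $u$ can be prescribed. We then pass from barriers in $\R^n$ to a monotone solution in $\R^{n+1}$, by adjusting one parameter in $f$.

Several ingredients have classical antecedents. Expanding radial subsolutions go back to Aronson and Weinberger \cite{AW}, and stable solutions trapped at a neck (of the domain, in that case) to Matano \cite{Ma}. The sliding method, and the adjustment of a parameter to hold a front at the center of a long cylinder, are due to Berestycki and Nirenberg \cite{BN1,BN2}. Jerison and Monneau \cite{JM} obtain monotone solutions in $\R^{n+1}$ from symmetric minimizers in $\R^n$. Our argument has the same purpose, but it needs no minimality.

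\section{Proof of the main results}

Subsolutions and supersolutions will be locally Lipschitz functions which satisfy the corresponding inequality in the sense of distributions. Recall that the minimum of finitely many supersolutions is a supersolution, and the maximum of finitely many subsolutions is a subsolution.

Throughout, $n\in\{2,7\}$. A function on $\R^n$, or on a ball centered at the origin, is called \emph{symmetric} if it is even (for $n=2$) or radial (for $n=7$). We shall use the following known fact.

\medskip

\noindent$(*)$ \emph{If $f\in C^1(\R)$, every bounded symmetric stable solution of \eqref{eq} in $\R^n$ is constant.}

\medskip

For $n=7$ this follows from \eqref{radial}. For $n=2$, the partial derivatives of a bounded stable solution are constant multiples of one positive solution of the linearized equation (\cite{BCN,GG}; see also \cite{AC}), and those of an even solution vanish at the origin.

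\subsection{From barriers to monotone solutions}

Given $a>0$, let $g(t)=t(a^2/4-t^2)$. Fix a nonnegative $\zeta\in C_c^\infty((-a,a))$ with $\zeta>|g|$ in $[-a/2,a/2]$, and put $g_\tau=g+\tau\zeta$ for $\tau\in[-1,1]$. Then
\begin{equation}\label{signs}
g_\tau(a)<0<g_\tau(-a),\qquad g_1>0\mbox{ in }[-a,0],\qquad g_{-1}<0\mbox{ in }[0,a].
\end{equation}

\begin{lemma}\label{core}
There exists $\Lambda=\Lambda(a,\zeta,n)>0$ with the following properties. Let $\tau\in[-1,1]$ and $\|f-\Lambda g_\tau\|_{C^1([-a,a])}\leq1$.
\begin{enumerate}
\item[(a)] If $\tau=\pm1$ and $w$ solves \eqref{eq} in the unit ball of $\R^{n+1}$ with $|w|\leq a$, then $\pm w(0)>0$.
\item[(b)] There is no symmetric stable solution $w$ of \eqref{eq} in the unit ball of $\R^n$ with $|w|\leq a$ and $w(0)=0$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.}
Otherwise one of the statements fails for some $\Lambda_k\to\infty$, $\tau_k\to\tau$, $f_k$ and $w_k$. Since $f_k/\Lambda_k\to g_\tau$ in $C^1([-a,a])$, a subsequence of $w_k(\,\cdot\,/\sqrt{\Lambda_k})$ converges in $C^2_{\rm loc}$ to an entire solution of $-\Delta v=g_\tau(v)$ with $|v|\leq a$.

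Suppose that (a) fails, say with $\tau=1$. Then $\inf v\in[-a,0]$. A limit of translates of $v$ attains this infimum, so $g_1(\inf v)\leq0$. This contradicts \eqref{signs}.

Suppose that (b) fails. Then $v$ is symmetric and stable, and $v(0)=0$. By $(*)$, $v\equiv0$. Hence $\tau\zeta(0)=g_\tau(0)=0$, that is, $\tau=0$. But $g'(0)>0$, so the zero solution is unstable in $\R^n$. \qed

\medskip

From now on $\Lambda$ is the constant of Lemma \ref{core}. Let $I\supset[-a,a]$ be an open interval, let $f,h\in C^1(I)$, and write $f_\tau=f+\tau h$. We consider two hypotheses.

\medskip

\noindent$(H_1)$\quad $\|f_\tau-\Lambda g_\tau\|_{C^1([-a,a])}\leq1$ for every $\tau\in[-1,1]$.

\smallskip

\noindent$(H_2)$\quad There are symmetric functions $\uu,\ou:\R^n\to I$ such that $\uu\leq\ou$, $\uu=-a$ and $\ou=a$ in the unit ball, and, for every $\tau\in[-1,1]$, $\uu$ is a subsolution and $\ou$ is a supersolution of $-\Delta u=f_\tau(u)$.

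\begin{proposition}\label{lift}
Assume $(H_1)$ and $(H_2)$. Then, for some $\tau\in[-1,1]$, the equation $-\Delta u=f_\tau(u)$ has a monotone solution in $\R^{n+1}$ such that $\uu(x)\leq u(x,z)\leq\ou(x)$.
\end{proposition}

\noindent\textbf{Proof.}
By the strong maximum principle, $\uu<\ou$ everywhere. For $k\geq2$ let $Z_k=\{|x|<k,\ |z|<k\}$, and consider the problem
\begin{equation}\label{cylinder}
\left\{\begin{array}{ll}
-\Delta w=f_\tau(w),\quad \uu\leq w\leq\ou&\mbox{in }Z_k,\\[1mm]
w=\uu(x)+\dfrac{z+k}{2k}\,\bigl(\ou(x)-\uu(x)\bigr)&\mbox{on }\partial Z_k.
\end{array}\right.
\end{equation}
Monotone iteration gives a solution in $C^2(Z_k)\cap C(\overline{Z_k})$. By the strong maximum principle and the boundary condition, every solution satisfies $\uu<w<\ou$ at all points of $\overline{Z_k}$ with $|z|<k$.

Let $w_1,w_2$ be two solutions. For $0<s<2k$ consider
$$d_s(x,z)=w_1(x,z+s)-w_2(x,z),\qquad |x|\leq k,\quad -k\leq z\leq k-s.$$
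This function is positive on the whole boundary of its domain. It is positive everywhere if $s$ is close to $2k$. Moreover, it solves a linear equation $\Delta d_s+c\,d_s=0$ with $c$ bounded, so $d_s\geq0$ implies $d_s>0$. By continuity in $s$, we get $d_s>0$ for all $s\in(0,2k)$. Letting $s\to0$ and exchanging $w_1$ and $w_2$, we see that \eqref{cylinder} has a unique solution $w_{k,\tau}$. Taking $w_1=w_2$, we see that it is increasing in $z$. Thus $\partial_zw_{k,\tau}>0$, by the strong maximum principle, and $w_{k,\tau}$ is stable in $Z_k$.

By uniqueness, $w_{k,\tau}$ is symmetric in $x$. Also by uniqueness, it depends continuously on $\tau$ in $C(\overline{Z_k})$: the family is compact, since the boundary data are fixed and the Laplacians are uniformly bounded. Lemma \ref{core}(a) gives $w_{k,-1}(0)<0<w_{k,1}(0)$. Hence $w_{k,\tau_k}(0)=0$ for some $\tau_k$.

Along a subsequence, $\tau_k\to\tau$ and $w_{k,\tau_k}\to u$ in $C^2_{\rm loc}(\R^{n+1})$. The limit is a stable solution, symmetric in $x$, with $\uu\leq u\leq\ou$, $u(0)=0$ and $u_z\geq0$. Either $u_z>0$ or $u_z\equiv0$. In the second case, test functions of the form $\xi(x)\eta(z/R)$ with $R\to\infty$ show that $u$ is stable as a solution in $\R^n$. This contradicts Lemma \ref{core}(b). \qed

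\subsection{Barriers in the plane}

Here $n=2$. The first lemma adds one transition layer to a given nonlinearity. It provides a radial subsolution and a radial supersolution whose transitions take place in prescribed annuli, however thin. The subsolution also crosses the whole range of values in which the nonlinearity was already given.

\begin{lemma}\label{profiles}
Let $\gamma<\lambda<\beta$ and $0<R_1<R_2<R_3<R_4$. Let $F\in C^\infty([\gamma,\lambda])$ satisfy $F(\lambda)<0$, and let $M\geq\max|F|$. Then there exist a smooth extension of $F$ to $[\gamma,\beta]$ with $F(\beta)<0$, numbers $\beta'\in(\lambda,\beta)$ and $\varepsilon>0$, and nonincreasing Lipschitz functions $b,c$ on $[0,\infty)$, with
$$b=\beta'\mbox{ in }[0,R_3],\quad b=\gamma\mbox{ in }[R_4,\infty),\qquad
c=\beta\mbox{ in }[0,R_1],\quad c=\lambda\mbox{ in }[R_2,\infty),$$
such that the following holds. If $f\in C^1([\gamma,\beta])$ satisfies
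\begin{equation}\label{admissible}
f(\gamma)>0,\qquad |f|\leq M\mbox{ in }[\gamma,\lambda],\qquad |f-F|\leq\varepsilon\mbox{ in }[\lambda,\beta],
\end{equation}
then $b(|x|)$ is a subsolution and $c(|x|)$ is a supersolution of \eqref{eq} in $\R^2$.
\end{lemma}

\noindent\textbf{Proof.}
If $v=v(r)$ satisfies $v'=-\sqrt{2Y(v)}$, with $Y$ positive and of class $C^1$, then in the plane
\begin{equation}\label{hodograph}
-\Delta v=-Y'(v)+\frac{\sqrt{2Y(v)}}{r}.
\end{equation}
We choose one function $Y$ for $b$ and another one for $c$.

Fix any $\beta'\in(\lambda,\beta)$. Take $p\in C^1([\gamma,\beta'])$, positive in $[\gamma,\beta')$, such that
$$-p'+\frac{\sqrt{2p}}{R_3}\leq-M-1\mbox{ in }[\gamma,\lambda],\quad p(\beta')=0,\quad p'(\beta')=-1,\quad\int_\gamma^{\beta'}\!\frac{dt}{\sqrt{2p}}<R_4-R_3.$$
To do so, let $p=Ke^t$ in $[\gamma,\lambda]$ with $K$ large, and keep $p$ large except very near $\beta'$. Similarly, take $q\in C^1([\lambda,\beta])$, positive in $(\lambda,\beta]$, such that
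$$q(\lambda)=0,\qquad q'(\lambda)=-\frac{F(\lambda)}2,\qquad q'(\beta')=-2,\qquad\int_\lambda^\beta\frac{dt}{\sqrt{2q}}<R_2-R_1.$$
The continuous function $G=q'-p'+\sqrt{2p}/R_3$ on $[\lambda,\beta']$ is negative at both endpoints. Hence there is a nonnegative $\chi\in C_c^\infty((\lambda,\beta'))$ such that
$$\left(\frac1{R_2}-\frac1{R_3}\right)\chi>G\quad\mbox{in }[\lambda,\beta'].$$
Put $Y_b=p+\chi^2/2$, $Y_c=q+\chi^2/2$, and
$$F_b=-Y_b'+\frac{\sqrt{2Y_b}}{R_3},\qquad F_c=-Y_c'+\frac{\sqrt{2Y_c}}{R_2}.$$
Since $\sqrt{2Y_c}\geq\chi$ and $\sqrt{2Y_b}\leq\chi+\sqrt{2p}$, we have
$$F_c-F_b\geq\left(\frac1{R_2}-\frac1{R_3}\right)\chi-G>0\quad\mbox{in }[\lambda,\beta'].$$
Also $F_b(\lambda)\leq-M-1<F(\lambda)<F(\lambda)/2=F_c(\lambda)$. Therefore we can extend $F$ smoothly in such a way that
$$F>F_b\mbox{ in }[\lambda,\beta'],\qquad F<F_c\mbox{ in }[\lambda,\beta],\qquad F(\beta)<0.$$
Choose $\varepsilon$ so that these three inequalities hold for every $f$ as in \eqref{admissible}. Any such $f$ satisfies $f>F_b$ in all of $[\gamma,\beta']$. In particular $f(\beta')>F_b(\beta')=1$ and $f(\lambda)<F_c(\lambda)<0$.

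Define $b$ and $c$ implicitly by
$$r=R_3+\int_{b(r)}^{\beta'}\frac{dt}{\sqrt{2Y_b}},\qquad r=R_2-\int_\lambda^{c(r)}\frac{dt}{\sqrt{2Y_c}},$$
and extend them by constants. Their transitions take place inside $[R_3,R_4]$ and $[R_1,R_2]$, respectively. There \eqref{hodograph} gives
$$-\Delta b\leq F_b(b)<f(b),\qquad -\Delta c\geq F_c(c)>f(c).$$
The constants $\beta'$ and $\gamma$ are subsolutions, and $\beta$ and $\lambda$ are supersolutions. Finally, $b$ is $C^1$ at $R_3$ and has a convex corner where it reaches $\gamma$, while $c$ is $C^1$ at $R_2$ and has a concave corner where it leaves $\beta$. Both corners have the right sign. \qed

\medskip

We now describe where these functions are placed. For $j\geq1$ let $e_j=(1,0)$ if $j$ is even and $e_j=(0,1)$ if $j$ is odd, and set
$$\rho_j=\sqrt{10}\cdot3^j,\qquad\delta_j=100^{-j-1},\qquad x_j=4\cdot3^je_j,\qquad y_j=x_j-20\delta_j\rho_je_j.$$
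The discs of center $x_j$ and radius $\rho_j$ form a chain of tangent discs:
\begin{equation}\label{tangent}
|x_j\pm x_{j+1}|=\rho_j+\rho_{j+1}.
\end{equation}
Let $\Omega_j$ be the closed rhombus with vertices $\pm x_j$ and $\pm x_{j+1}$. Put
$$d_j(x)=\min|x\pm x_j|,\qquad d_j^*(x)=\min|x\pm y_j|,$$
and define four sets, each one a union of two discs:
$$\begin{array}{ll}
P_j=\{d_j\leq(1-\delta_j)\rho_j\},\qquad&P_j'=\{d_j<(1-2\delta_j)\rho_j\},\\[1mm]
S_j=\{d_j^*\leq(1-3\delta_j)\rho_j\},&S_j'=\{d_j^*<(1-4\delta_j)\rho_j\}.
\end{array}$$

\begin{lemma}\label{discs}
For every $j\geq1$:
\begin{enumerate}
\item[(a)] $\{|x|\leq3^{j+1}\}\subset\Omega_j\subset\Omega_{j+1}$, and $|x\cdot e_j|>0.8\cdot3^j$ in $P_j\cup S_j$;
\item[(b)] $P_j\subset\operatorname{int}\Omega_{j+1}\setminus S_{j+1}$;
\item[(c)] $\Omega_j\subset\operatorname{int}\Omega_k\setminus(P_k\cup S_k)$ for $k=j+2,\,j+4,\ldots$;
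\item[(d)] $P_j\cap P_k=\emptyset$ if $k-j$ is odd;
\item[(e)] $P_j\cap\Omega_j\subset S_j'$ and $\partial\Omega_j\subset S_j'\cup P_{j+1}'$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.}
The inradius of $\Omega_j$ is $12\cdot3^j/\sqrt{10}>3^{j+1}$, and
\begin{equation}\label{enlarged}
P_j\cup S_j\subset\{d_j\leq(1+17\delta_j)\rho_j\}.
\end{equation}
This gives (a), since $4-1.01\sqrt{10}>0.8$ and the vertices of $\Omega_j$ belong to $\Omega_{j+1}$.

In $P_j$ we have $|x|\leq(4+\sqrt{10})3^j<3^{j+2}$, so $P_j\subset\operatorname{int}\Omega_{j+1}$. As $17\delta_{j+1}\rho_{j+1}<\delta_j\rho_j$, it follows from \eqref{tangent} and \eqref{enlarged} that $P_j$ meets neither $S_{j+1}$ nor $P_{j+1}$. This proves (b), and (d) for $k=j+1$.

In $\Omega_j$ we have $|x|\leq12\cdot3^j$ and $|x\cdot e_j|\leq4\cdot3^j$, so (c) follows from (a). For $k\geq j+3$, (d) follows from (b) and (c).

To prove (e), write $\delta=\delta_j$ and $\rho=\rho_j$. Let $x\in\Omega_j$ with $|x-x_j|=r\rho$ and $0\leq r\leq1+\delta$. The half-angle of $\Omega_j$ at $x_j$ has cosine $1/\sqrt{10}$, so $(x_j-x)\cdot e_j\geq r\rho/\sqrt{10}$. Therefore
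$$\frac{|x-y_j|^2}{\rho^2}\leq r^2-12\delta r+400\delta^2\leq\max\{400\delta^2,\ 1-10\delta+389\delta^2\}<(1-4\delta)^2,$$
by convexity in $r$ and because $\delta\leq10^{-4}$. Thus
$$\Omega_j\cap\{d_j\leq(1+\delta_j)\rho_j\}\subset S_j',$$
which gives the first inclusion. By \eqref{tangent}, each remaining point of $\partial\Omega_j$ satisfies $d_{j+1}<\rho_{j+1}-\delta_j\rho_j<(1-2\delta_{j+1})\rho_{j+1}$, and so it belongs to $P_{j+1}'$. \qed

\begin{proposition}\label{planar}
Let $0<a=t_0<t_1<t_2<\cdots$, $T=\lim t_j\in(0,\infty]$ and $I=(-T,T)$. There exist real analytic $f,h:I\to\R$ and functions $\uu,\ou$ satisfying $(H_1)$ and $(H_2)$ with $n=2$. Moreover, if $\uu\leq v\leq\ou$ in $\R^2$, then
\begin{equation}\label{growth}
|v(x)|\leq t_{j+1}\quad\mbox{for }|x|\leq3^{j+1},\ j\geq1,
\end{equation}
and $v$ is nonconstant on every straight line through the origin.
\end{proposition}

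\noindent\textbf{Proof.}
Put $\ell_{-1}=-a$ and $\ell_j=(-1)^jt_j$ for $j\geq0$. For $j\geq1$ let $J_j$ be the closed interval with endpoints $\ell_{j-2}$ and $\ell_j$. These intervals and $[-a,a]$ form a locally finite cover of $I$.

\smallskip

\emph{Step 1: the nonlinearity.} We construct $F\in C^\infty(I)$ by induction, in such a way that $(-1)^jF(\ell_j)<0$ for all $j\geq-1$. We start with $F=\Lambda g$ in $[-a,a]$. Suppose that $F$ is already defined between $\ell_{j-1}$ and $\ell_{j-2}$. If $j$ is even, we extend it to $J_j$ by Lemma \ref{profiles}, with
$$\gamma=\ell_{j-1},\quad\lambda=\ell_{j-2},\quad\beta=\ell_j,\qquad R_i=\bigl(1-(5-i)\delta_j\bigr)\rho_j,$$
and $M=1+\max_{[\gamma,\lambda]}(|F|+\Lambda\zeta)$. If $j$ is odd, we do the same with $-F(-t)$, $-\ell_{j-1}$, $-\ell_{j-2}$ and $-\ell_j$ (and $\zeta(-t)$), and then reflect back. In both cases call $\varepsilon_j$, $b_j$, $c_j$ the objects given by the lemma.

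By Whitney's approximation theorem \cite{Wh}, given $\phi\in C^1(I)$ and a positive continuous function $\epsilon$ on $I$, there is a real analytic $\tilde\phi$ with $|\phi-\tilde\phi|+|\phi'-\tilde\phi'|<\epsilon$ in $I$. We approximate $F$ by $f$, and $\Lambda\zeta$ by $h$, in this way. If $\epsilon$ is small enough, then $(H_1)$ holds and, for all $\tau\in[-1,1]$ and all $j$,
$$|f_\tau-F-\tau\Lambda\zeta|\leq1\mbox{ in }I,\qquad|f_\tau-F|\leq\varepsilon_j\mbox{ in }J_j,\qquad(-1)^jf_\tau(\ell_j)<0.$$
Thus every $f_\tau$ satisfies \eqref{admissible} at every step of the induction, after reflection if $j$ is odd.

Define on $\R^2$
$$B_j=(-1)^jb_j(d_j),\qquad C_j=(-1)^jc_j(d_j^*).$$
The two discs which form $P_j$ are disjoint, and so are those which form $S_j$. Hence, for every $f_\tau$, the function $B_j$ is a subsolution and $C_j$ is a supersolution if $j$ is even. The roles are reversed if $j$ is odd. Furthermore:
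\begin{itemize}
\item $B_j$ lies between $\ell_{j-1}$ and $\ell_j$, equals $\ell_{j-1}$ outside $P_j$, and equals a constant in the interior of $J_j$ on $P_j'$;
\item $C_j$ takes values in $J_j$, equals $\ell_{j-2}$ outside $S_j$, and equals $\ell_j$ on $S_j'$.
\end{itemize}

\smallskip

\emph{Step 2: the barriers.} Define the even functions
$$\ou(x)=\min\Bigl(\{B_j(x):j\mbox{ odd},\ x\in P_j\}\cup\{C_j(x):j\mbox{ even},\ x\in\Omega_j\}\Bigr),$$
$$\uu(x)=\max\Bigl(\{B_j(x):j\mbox{ even},\ x\in P_j\}\cup\{C_j(x):j\mbox{ odd},\ x\in\Omega_j\}\Bigr).$$
We claim that, near any point $x_0$, the function $\ou$ is the minimum of finitely many supersolutions defined in a full neighborhood of $x_0$. By Lemma \ref{discs}(a), a bounded neighborhood of $x_0$ meets only finitely many $P_j$, and for all large $j$ it lies in $\Omega_j\setminus S_j$, where $C_j=\ell_{j-2}$. So only finitely many terms matter. It remains to consider the terms for which $x_0$ lies on the boundary of the domain.

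If $j$ is odd and $x_0\in\partial P_j$, then by Lemma \ref{discs}(b) the term $C_{j+1}$ is present and equal to $\ell_{j-1}$ near $x_0$. This is the value of $B_j$ outside $P_j$. Hence we may let $B_j$ compete in a full neighborhood of $x_0$ without changing the minimum.

If $j$ is even and $x_0\in\partial\Omega_j$, then Lemma \ref{discs}(e) leaves two cases. If $x_0\in P_{j+1}'$, the term $B_{j+1}$ is present near $x_0$ and $B_{j+1}<0<C_j$ there. If $x_0\in S_j'$, then by Lemma \ref{discs}(c) the term $C_{j+2}$ is present near $x_0$ and $C_{j+2}=\ell_j=C_j$ there. In both cases we may discard $C_j$.

This proves the claim, so $\ou$ is a supersolution. In the same way $\uu$ is a subsolution. By Lemma \ref{discs}(a), $\ou=C_2=a$ and $\uu=C_1=-a$ in the unit ball.

\smallskip

\emph{Step 3: the barriers are ordered.} We compare each term of $\ou$ with each term of $\uu$ on the intersection of their domains. Two terms $B_j$, $B_k$ of opposite parity have disjoint domains, by Lemma \ref{discs}(d). If $j$ is even and $k$ is odd, then $C_k<0<C_j$. Next let $j$ and $k$ be even and $x\in\Omega_j\cap P_k$. Lemma \ref{discs}(c) gives $k\leq j$. If $k<j$, then
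$$B_k(x)\leq\ell_k\leq\ell_{j-2}\leq C_j(x).$$
If $k=j$, then $x\in S_j'$ by Lemma \ref{discs}(e), so $B_j(x)\leq\ell_j=C_j(x)$. The case of two odd indices is symmetric. Hence $\uu\leq\ou$, and $(H_2)$ holds.

\smallskip

\emph{Step 4: the last two assertions.} Let $\uu\leq v\leq\ou$. In $\Omega_j$ the function $v$ lies between $C_j$ and $C_{j+1}$, which gives \eqref{growth}. A line through the origin makes an angle of at most $\pi/4$ with $e_j$, for $j=1$ or $j=2$. Its distance to $x_j$ is then at most $2\sqrt2\cdot3^j<(1-2\delta_j)\rho_j$, so it meets $P_j'$. There $(-1)^jv\geq(-1)^jB_j>a$, whereas $|v(0)|\leq a$. \qed

\subsection{Barriers in dimension seven}

We now start from the powers $r^\alpha$. Their range of stability outside a ball is computed in \cite[Example 3.1]{V2}. We use the strict form of the condition $\alpha\geq\alpha_7$ found there.

\begin{proposition}\label{seven}
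Let $n=7$, $a=1$, $I=\R$ and $\sqrt6-3/2<\alpha\leq1$. There exist smooth $f,h$, bounded together with each of their derivatives, and functions $\uu,\ou$ satisfying $(H_1)$ and $(H_2)$, such that $\uu-\kappa|x|^\alpha$ and $\ou-\kappa|x|^\alpha$ are bounded for some $\kappa>0$.
\end{proposition}

\noindent\textbf{Proof.}
The function $U=r^\alpha$ solves $-\Delta U=f_*(U)$ in $\R^7\setminus\{0\}$, where
$$f_*(s)=-\alpha(\alpha+5)s^{1-2/\alpha}$$
is negative and concave in $(0,\infty)$. We have $f_*'(U)=\mu/r^2$ with $\mu=(2-\alpha)(\alpha+5)$, and our assumption on $\alpha$ gives $\mu<25/4$. On the other hand, $\varphi=r^{-5/2}$ satisfies $-\Delta\varphi=\frac{25}4r^{-2}\varphi$.

Let $U_+=U+\varphi$. Let $r_+$ be its minimum point, and $s_0=U_+(r_+)$. By concavity,
\begin{equation}\label{plus}
-\Delta U_+>f_*(U)+f_*'(U)\varphi\geq f_*(U_+).
\end{equation}
Let $U_-=U-\theta\varphi$ with $\theta>0$. This function is increasing. Define $r_-$ by $U_-(r_-)=s_0$, so that $r_->s_0^{1/\alpha}>r_+$. If $\theta$ is small, then $f_*'(U_-)=\mu r^{-2}(U/U_-)^{2/\alpha}<\frac{25}4r^{-2}$ for $r\geq r_-$. Using concavity again,
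\begin{equation}\label{minus}
-\Delta U_-<f_*(U)-\theta f_*'(U_-)\varphi\leq f_*(U_-)\qquad\mbox{for }r\geq r_-.
\end{equation}

Let $L$ be large, define $R>0$ by $LR^{-2}f_*(s_0)=\Lambda g(1)$, and put
$$V_\pm(r)=1+L\bigl(U_\pm(r/R)-s_0\bigr),\qquad\hat f(t)=\frac L{R^2}\,f_*\Bigl(s_0+\frac{t-1}L\Bigr)\quad(t\geq1).$$
By \eqref{plus} and \eqref{minus}, $V_+$ is a strict supersolution and $V_-$ is a strict subsolution for $\hat f$, in $r\geq Rr_+$ and $r\geq Rr_-$ respectively. Since $\hat f(1)=\Lambda g(1)$, there is a smooth $f$ which equals $\Lambda g$ in $[-1,1]$, is constant in $(-\infty,-2]$, equals $\hat f$ in $[2,\infty)$, and is as close to $\hat f$ in $C^0([1,2])$ as we wish. We take it so close that the two strict inequalities persist. Let $h=\Lambda\zeta$. Then $(H_1)$ holds, and $f_\tau=f$ in $[1,\infty)$.

Define $\ou=V_+$ for $r\geq Rr_+$ and $\ou=1$ for $r\leq Rr_+$. This function is $C^1$, and it is a supersolution because $f_\tau(1)<0$.

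Let $M=\Lambda\max_{[-1,1]}(|g|+\zeta)$, $r_0=Rr_-$ and $\sigma=V_-'(r_0)$. Both $R$ and $\sigma$ are constant multiples of $\sqrt L$, while $M$ does not depend on $L$. So we may assume that $\sigma^2\geq8M$. Define $\uu=V_-$ for $r\geq r_0$. Continue it to the left of $r_0$ as
$$1+\sigma(r-r_0)+\frac M2(r-r_0)^2$$
until it reaches the value $-1$, and by the constant $-1$ from there on. On the parabolic piece $(\uu')^2\geq\sigma^2-4M\geq\sigma^2/2$. Hence this piece is increasing, has length less than $4/\sigma$, and satisfies $-\Delta\uu\leq-M\leq f_\tau(\uu)$. The function $\uu$ is $C^1$ at $r_0$ and has a convex corner where it reaches $-1$, and $f_\tau(-1)>0$. Therefore $\uu$ is a subsolution.

We have $\uu\leq1\leq\ou$ for $r\leq r_0$, and $V_-<V_+$ for $r\geq r_0$. For large $L$ the two barriers equal $-1$ and $1$ in the unit ball. Thus $(H_2)$ holds, and the last assertion is true with $\kappa=LR^{-\alpha}$. \qed

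\subsection{Proofs of Theorems \ref{main} and \ref{eight} and Corollary \ref{plane}}
\

\medskip

\noindent\textbf{Proof of Theorem \ref{main}.}
For (i), take $t_j=(j+1)\,\omega(0)/6$ for $j=0,1,2$, and $t_{j+1}=(1-2^{-j})\,\omega(3^j)$ for $j\geq2$. This sequence increases strictly to $\infty$. For (ii), take $t_j=1-2^{-j-1}$.

In both cases, Propositions \ref{planar} and \ref{lift} give a real analytic nonlinearity $f_\tau$ on $(-T,T)$ and a monotone solution $u$ in $\R^3$ with $\uu\leq u\leq\ou$. In case (i), \eqref{growth} gives $|u|\leq t_2\leq\omega(0)$ for $|x|\leq9$, and $|u|\leq t_{j+1}\leq\omega(|x|)$ for $3^j\leq|x|\leq3^{j+1}$, $j\geq2$. If $u$ were one-dimensional, then $u(\cdot,0)$ would be constant on some line through the origin. This is excluded by Proposition \ref{planar}. \qed

\medskip

\noindent\textbf{Proof of Corollary \ref{plane}.}
Let $v(x)=\lim_{z\to\infty}u(x,z)$. Since $\uu\leq u\leq\ou$, the translates $u(x,z+k)$ converge to $v$ in $C^2_{\rm loc}(\R^3)$. So $v$ is a stable solution in $\R^3$ which does not depend on $z$, and hence a stable solution in $\R^2$. As $\uu\leq v\leq\ou$, it satisfies the stated bounds and it is not one-dimensional. \qed

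\medskip

\noindent\textbf{Proof of Theorem \ref{eight}.}
Propositions \ref{seven} and \ref{lift} give a monotone solution $u$ in $\R^8$ with $u-\kappa|x|^\alpha$ bounded. Since $\alpha\leq1$, the oscillation of $u$ on unit balls is uniformly bounded. The nonlinearity is bounded too, so interior estimates give $\nabla u\in L^\infty(\R^8)$. Finally, $u(x,0)\to\infty$ as $|x|\to\infty$, so $u$ is not one-dimensional. \qed

\section{Optimality of the main results and final remarks}

\textbf{Remark 1.} Corollary \ref{plane} is optimal with respect to the dimension, and the function $\omega$ cannot be bounded, either there or in Theorem \ref{main}(i). In case (ii), the nonlinearity is necessarily unbounded both from above and from below. Indeed, suppose that $f\leq K$ or $f\geq-K$ in $(-1,1)$. Multiplying the equation for $v$ by $(1+v)\eta^2$ or $(1-v)\eta^2$, with a standard cutoff $\eta$, we obtain $\int_{|x|<R}|\nabla v|^2\leq CR^2$ for $R\geq1$. The Liouville theorem of \cite{BCN}, in the form given in \cite{AC}, would then make the stable solution $v$ one-dimensional.

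\medskip

\textbf{Remark 2.} The dimension and the lower bound on $\alpha$ in Theorem \ref{eight} cannot be lowered for solutions of the type we construct. Let $f\in C^1(\R)$ and $2\leq n\leq7$. Let $u$ be an unbounded monotone solution in $\R^{n+1}$ which is radial in $x$ and satisfies $|u|\leq C(1+|x|)^\alpha$. One of the limits of $u$ as $z\to\pm\infty$ is a nonconstant radial stable solution in $\R^n$, so \eqref{radial} gives $\alpha\geq\alpha_n$. Now $\alpha_n>1$ for $2\leq n\leq6$, and $\alpha_7=\sqrt6-3/2$.

\medskip

\textbf{Remark 3.} We do not decide the following questions.
\begin{enumerate}
\item[(a)] Does Theorem \ref{main} hold for monotone solutions in $\R^2$?
\item[(b)] For general $f$, are monotone solutions with bounded gradient one-dimensional when $3\leq N\leq7$?
\item[(c)] For general $f\in C^1(\R)$, are bounded stable solutions one-dimensional when $3\leq N\leq7$? This is Dancer's conjecture in those dimensions; see \cite{LWWW}.
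\end{enumerate}
By Corollary \ref{plane}, a positive answer to (c) must use the behavior of $f$ up to the endpoints of the range of the solution. Note also that our monotone solutions have nonconstant limits as $z\to\pm\infty$, so they do not satisfy the limit condition of \cite{Sa}.

\end{document}
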